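\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fe}{F_{\rm ev}}
\newcommand{\Fo}{F_{\rm od}}
\newcommand{\zr}{\zeta_{\rm reg}}
\allowdisplaybreaks

\begin{document}

\title{Duality Relations of Euler Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Zhao's identity
$\zeta(\{3\}^n)=8^n\zeta(\{\bar2,1\}^n)$ looks like a signed form of one
instance of the duality of multiple zeta values. We derive it from a signed
duality which holds for every admissible index and carries two continuous
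parameters. For every $k\ge2$ this duality expresses $\zeta(\{k\}^n)$ as
$2^{kn}$ times a single alternating nested sum, the case $k=3$ being Zhao's
identity. We then prove three companion families of identities conjectured by
Hirose and Sato and by Xu and Zhao.

\section{Introduction}
An \emph{index} is a finite sequence $\bk=(k_1,\dots,k_r)$ of positive integers.
Its weight is $|\bk|=k_1+\dots+k_r$, and it is \emph{admissible} if it is empty
or $k_1\ge2$. An admissible index defines the multiple zeta value (MZV)
$$\zeta(\bk)=\sum_{m_1>\dots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}}.$$
Restricting all $m_i$ to odd numbers gives the multiple $t$-value $t(\bk)$. Any
sum attached to the empty index is $1$, and $\{S\}^n$ denotes $n$ copies of the
string $S$. The \emph{dual} of
$\bk=(a_1+1,\{1\}^{b_1-1},\dots,a_h+1,\{1\}^{b_h-1})$, where $a_i,b_i\ge1$, is
$$\bk^\dagger=(b_h+1,\{1\}^{a_h-1},\dots,b_1+1,\{1\}^{a_1-1}).$$
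It has weight $|\bk|$ and length $|\bk|-r$. The classical duality, generalized
by Ohno \cite{O}, says that $\zeta(\bk)=\zeta(\bk^\dagger)$. For example,
$\zeta(\{3\}^n)=\zeta(\{2,1\}^n)$.

Euler sums are obtained by inserting signs: a bar over $k_i$ means that the
summand is multiplied by $(-1)^{m_i}$. Borwein, Bradley and Broadhurst
\cite{BBB2} conjectured that
\begin{equation}\label{equ:zhao}
\zeta(\{3\}^n)=8^n\zeta(\{\bar2,1\}^n),
\end{equation}
and Zhao \cite{Z1,Z2} proved this with double shuffle and distribution
relations. Our aim is to extend \eqref{equ:zhao} from this one family of dual
pairs to all of them. The point is to let summation variables coincide, but only
at odd values. We begin with $\{k\}^n$, whose dual is $\{2,\{1\}^{k-2}\}^n$.

\begin{thm}\label{thm:k}
Let $k\ge2$, $n\ge1$ and $(l_1,\dots,l_d)=(\{2,\{1\}^{k-2}\}^n)$. Let $D_k$ be
the set of sequences $n_1\ge\dots\ge n_d>0$ in which each even number occurs at
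most once and each odd number at most $k-2$ times. Then
$$\zeta(\{k\}^n)=2^{kn}\sum_{(n_1,\dots,n_d)\in D_k}\
\prod_{i=1}^d\frac{(-1)^{(l_i-1)n_i}}{n_i^{l_i}}.$$
\end{thm}

For $k=3$ this is exactly \eqref{equ:zhao}. To treat arbitrary indices, write
$v\succ v'$ if $v>v'$, or if $v=v'$ is odd. For admissible
$\bl=(l_1,\dots,l_d)$ put
$$E(\bl)=\sum_{n_1\succ\dots\succ n_d>0}\
\prod_{i=1}^d\frac{(-1)^{(l_i-1)n_i}}{n_i^{l_i}}.$$

\begin{thm}\label{thm:dual}
For every admissible index $\bk=(k_1,\dots,k_r)$,
$$E(\bk^\dagger)=\sum_{i=0}^r
\Biggl(\sum_{\substack{0<m_1\le\dots\le m_i\\ m_j\text{ odd if }k_j>1}}
\prod_{j\le i}\frac{(-1)^{m_j}}{m_j^{k_j}}\Biggr)
\Biggl(\sum_{\substack{m_{i+1}>\dots>m_r>0\\ m_j\text{ even if }k_j>1}}
\prod_{j>i}\frac{(-1)^{m_j}}{m_j^{k_j}}\Biggr),$$
where each series is the limit of its truncations to $m_j\le N$. If all
$k_j\ge2$, then
\begin{equation}\label{equ:noones}
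\zeta(\bk)=2^{|\bk|}\sum_{i=0}^r t(k_1,\dots,k_i)\,
E\bigl((k_{i+1},\dots,k_r)^\dagger\bigr).
\end{equation}
\end{thm}

The values on the left of \eqref{equ:noones} span all MZVs over $\Z$, by
Hirose, Maesaka, Seki and Watanabe \cite{HMSW}. Both theorems are the case
$(z,\alpha)=(-\frac12,0)$ of identities with two parameters (Theorems
\ref{thm:key} and \ref{thm:kpar}). In particular the right side of
\eqref{equ:zhao} is the value at $z=-\frac12$ of a series which does not depend
on $z$. At $z=0$ this series collapses to $\zeta(\{3\}^n)$, and as $z\to\infty$
it becomes $\zeta(\{2,1\}^n)$.

There are three other ways to alternate the entries $\bar2$ and $1$, two of
which need regularization. For a convergent Euler sum $\zeta(\bs)$ put
$$\zr(1,\bs)=\sum_{m\ge1}\frac{\zeta_{<m}(\bs)-\zeta(\bs)}m,$$
where $\zeta_{<m}$ is the sum truncated below $m$. By Abel's theorem this is the
usual shuffle regularized value. Also let
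$\zeta_1(\bk)=-\sum_ik_i\,\zeta(k_1,\dots,k_i+1,\dots,k_r)$.

\begin{thm}\label{thm:HS}
For every positive integer $n$, with $p,q\ge0$ in all sums,
\begin{align}
2^{3n+1}\zeta(\{\bar2,1\}^n,\bar2)
&=-\sum_{p+q=n}(-1)^q\zeta(\{3\}^p,2,\{3\}^q),\label{equ:HS1}\\
2^{3n-1}\zr(1,\{\bar2,1\}^n)
&=-3\sum_{p+q=n,\ p\text{ odd}}\zeta(\{3\}^p,1,\{3\}^q),\label{equ:HS2}\\
2^{3n}\zr(\{1,\bar2\}^n)
&=\zeta(\{3\}^n)-2\sum_{p+q=n-1}(-1)^q\zeta_1(\{3\}^p,2,\{3\}^q).\label{equ:HS3}
\end{align}
Moreover, both sides of \eqref{equ:HS2} equal
$\frac34\sum_{j=1}^n(-1)^j\zeta(3j+1)\zeta(\{3\}^{n-j})$.
\end{thm}

Identities \eqref{equ:HS1}--\eqref{equ:HS3} form Conjecture 1.5 of Xu and Zhao
\cite{XZ}, who write indices in the opposite order and attribute the numerical
discovery of the first two to Hirose and Sato. We know of no earlier proof. The
motivic versions in \cite[Theorem 1.6]{XZ} assume the conjecture, so they now
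hold unconditionally.

Several other works are close to ours. Zudilin \cite{Zu} proved
$\zeta(\{2,1\}^n)=\zeta(\{3\}^n)$ by generating functions and examined the
recurrences behind \eqref{equ:zhao}. The signs in $E(\bl)$ are those of Zhao's
generalized two-one formula \cite{Z3}. For indices without the entry $1$,
Charlton, Hoffman and Sato \cite{CHS} evaluated a convolution of $t$-values and
zeta-star values, using the iterated beta integrals of Hirose and Sato
\cite{HS}. Their answer involves the block decomposition rather than the dual
index, and they point out that it does not extend as it stands when $1$ occurs.
Our method is a variant of the connected sums of Seki and Yamamoto \cite{SY}.

We prove the general duality in section \ref{sec:dual} and compare it with known
tables in section \ref{sec:ex}. Theorems \ref{thm:k} and \ref{thm:HS} are proved
in sections \ref{sec:k} and \ref{sec:HS}.

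\section{The duality relations and the algebra $\fX$}\label{sec:dual}
Fix a real number $0\le\alpha<1$ and a complex number $z$ with $\Re z>-1$. For
$j,l\ge1$ set
$$w_l(2j)=\frac1{(j+\alpha)j^{l-1}},\qquad
w_l(2j-1)=\frac{(-1)^{l-1}}{(j+z)(j+z+\alpha)^{l-1}}.$$
For admissible $\bl$ define the absolutely convergent series
$$E_{z,\alpha}(\bl)=\sum_{n_1\succ\dots\succ n_d>0}
w_{l_1}(n_1)\cdots w_{l_d}(n_d).$$
Thus $E_{-1/2,0}(\bl)=2^{|\bl|}E(\bl)$.

\begin{defn}
Let $\fX$ be the algebra of formal power series over $\mathbb C$ in
noncommuting letters $X_1,X_2,\dots$, and let $X_\bk=X_{k_1}\cdots X_{k_r}$. We
write $f\equiv g$ if $f-g\in X_1\fX$, that is, if $X_\bk$ has the same
coefficient in $f$ and $g$ for every admissible $\bk$.
\end{defn}

Throughout the paper, limits and estimates of formal power series are
coefficientwise. Congruences are preserved by limits and by multiplication on
the right. Put
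$$P(x)=1+\sum_{k\ge1}\frac{X_k}{(x+\alpha)x^{k-1}},\qquad
Q(s)=P(s+1)\Bigl(1-\frac{X_1}{s-z}\Bigr).$$
Since $Q(s)=1+O(s^{-2})$, the limit
$$F(s)=\lim_{N\to\infty}Q(s+N-1)\cdots Q(s+1)Q(s)$$
exists whenever $\Re s\ge0$ and $z-s\notin\Z_{\ge0}$. We set
$$\Fe=F(0),\qquad \Fo=F(z+1)P(z+1).$$
The coefficients of $\Fe$ on words without $X_1$ do not involve $z$, so they
make sense for integer $z$ as well.

\begin{thm}\label{thm:key}
Let $\bk$ be admissible, and suppose $z\notin\Z$ if $1$ occurs in $\bk$. Then
$E_{z,\alpha}(\bk^\dagger)$ is the coefficient of $X_\bk$ in $\Fo^{-1}\Fe$.
\end{thm}

\begin{rem}\label{rem:theta}
(1) Let $\Theta(z)$ be obtained from $\Fo^{-1}\Fe$ by setting $X_1=0$. With
$X_1=0$ we have $\Fe=\cdots P(2)P(1)$ and $\Fo=\cdots P(z+2)P(z+1)$, so
\begin{equation}\label{equ:theta}
\Theta(0)=1,\qquad \Theta(z)=P(z)\Theta(z-1)\ \ (z>0),\qquad
\lim_{z\to+\infty}\Theta(z)=\Fe .
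\end{equation}
As $z\to+\infty$ the odd values drop out of $E_{z,\alpha}$. Hence for indices
without $1$ the theorem degenerates to the generating series form of Ohno's
relation. For $\alpha=0$ the coefficients of $\Theta(z)$ interpolate the partial
sums of MZVs. Kawashima \cite{K} gave different series for interpolations of
this kind.

(2) The factor $1-X_1/(s-z)$ attaches a second kind of denominator to the
entries equal to $1$. A similar device is used for finite sums in \cite{HMSW}.
\end{rem}

\begin{proof}[Proof that Theorem \ref{thm:key} implies Theorem \ref{thm:dual}]
Take $z=-\frac12$, $\alpha=0$ and put $Y_k=2^kX_k$. Then $\Fe=\cdots R_3R_2R_1$,
where $R_m=1+\sum_kY_k/m^k$ for even $m$ and $R_m=1-Y_1/m$ for odd $m$. The
coefficient of $Y_{k_{i+1}}\cdots Y_{k_r}$ in this product is the second bracket
in Theorem \ref{thm:dual}. Likewise $\Fo=\cdots R_3'R_2'R_1'$, where $R_m'$ is
defined as $R_m$ with the two parities interchanged. Expand each factor of
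$\Fo^{-1}=(R_1')^{-1}(R_2')^{-1}\cdots$ as a geometric series. The coefficient
of $Y_{k_1}\cdots Y_{k_i}$ is then the first bracket. This proves the first
assertion. Setting $X_1=0$ and comparing coefficients in
$\Fe=\Fo\,\Theta(-\frac12)$ gives \eqref{equ:noones}.
\end{proof}

We turn to Theorem \ref{thm:key}. Both of its sides are holomorphic in $z$ on
the stated domain, which is connected, because all series and products converge
locally uniformly. So for the rest of this section we may assume that $z$ is
real and
$$\alpha-1<z<0.$$
For real $s\ge0$ and integers $j\ge0$ define
$$C(s,j)=\prod_{i=1}^j\frac{(i+\alpha)(i+z-s)}{(i+z)(i+\alpha+s)}.$$
Its formal limit as $z\to\infty$ is, up to normalization, the connector of
\cite{SY}. The $i$-th factor is $1-2s/i+O(i^{-2})$, so $C(s,j)=O(j^{-2s})$ for
fixed $s$. Since $|i+z-s|\le i+\alpha+s$, we also have, uniformly in $s\ge0$,
\begin{equation}\label{equ:bound}
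|C(s,j)|\le\prod_{i=1}^j\frac{i+\alpha}{i+z}=O(j^{\alpha-z}).
\end{equation}
For integers $p\ge0$ let
$$L_l(s,p)=\sum_{v>2p}w_l(v)\,C(s,\lfloor v/2\rfloor)
=\sum_{j>p}\bigl(w_l(2j)C(s,j)+w_l(2j-1)C(s,j-1)\bigr).$$
This converges absolutely if $l\ge2$ or $s>0$.

\begin{lem}\label{lem:transport}
For $s>0$ we have $L_1(s,p)=C(s,p)/s$. For $s\ge0$ and $m=s+1$, the formal
series $\Lambda(s,p)=\sum_{l\ge2}L_l(s,p)u^{l-2}$ satisfies
\begin{equation}\label{equ:transport}
\Lambda(s,p)=\biggl[\frac{C(m,p)}{(m+\alpha)m}
+\Bigl(1+\frac u{m+\alpha}\Bigr)\Lambda(m,p)\biggr]
\Bigl(1-\frac u{s-z}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Fix $j\ge1$ and write $x=j+\alpha$, $y=j+z$. The $j$-th term of $L_1$ is
$$g_j(s)=\frac{C(s,j)}x+\frac{C(s,j-1)}y=\frac{(x+y)\,C(s,j-1)}{y(x+s)}.$$
From $(1+s/x)C(s,j)=(1-s/y)C(s,j-1)$ we get
\begin{equation}\label{equ:tele}
s\,g_j(s)=C(s,j-1)-C(s,j),
\end{equation}
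and the first assertion follows by telescoping. The $j$-th term of $\Lambda$ is
$$\lambda_j(s)=\frac{C(s,j)}{x(j-u)}-\frac{C(s,j-1)}{y(y+\alpha+u)}
=\frac{(z+u-s)\,g_j(s)}{(j-u)(y+\alpha+u)},$$
because $(y-s)(y+\alpha+u)-(x+s)(j-u)=(x+y)(z+u-s)$. Up to a factor independent
of $s$, the function $g_j(s)$ equals
$\prod_{i=1}^{j-1}(i+z-s)\big/\prod_{i=1}^j(i+\alpha+s)$. Hence
$$(z-s)(m+\alpha)\,g_j(s)=(y-m)(x+m)\,g_j(m).$$
Combining this with
$$(y-m)(x+m)=(j-u)(y+\alpha+u)+(m+\alpha+u)(z+u-m),$$
we find
$$\lambda_j(s)=\frac{z+u-s}{z-s}\cdot
\frac{g_j(m)+(m+\alpha+u)\lambda_j(m)}{m+\alpha}.$$
Summing over $j>p$ and using the first assertion at $m$ gives
\eqref{equ:transport}.
\end{proof}

Now put $\Phi_\emptyset(s)=1$ and
$$\Phi_\bl(s)=\sum_{n_1\succ\dots\succ n_d>0}C(s,\lfloor n_1/2\rfloor)
\prod_{i=1}^dw_{l_i}(n_i),\qquad
\Phi(s)=\sum_{\bk\text{ admissible}}\Phi_{\bk^\dagger}(s)X_\bk .$$
The series $\Phi_\bl(s)$ converges absolutely if $\bl$ is admissible or $s>0$.
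We first find a difference equation for $\Phi$ and then solve it.

\begin{prop}\label{prop:diff}
For all $s\ge0$ we have $\Phi(s)\equiv\Phi(s+1)Q(s)$.
\end{prop}

\begin{proof}
Let $m=s+1$. The condition $v\succ v'$ is equivalent to
$v>2\lfloor v'/2\rfloor$. So for every index $\bl$, provided that $l\ge2$ or
$s>0$,
\begin{equation}\label{equ:prepend}
\Phi_{(l,\bl)}(s)=\sum_{n_1\succ\dots\succ n_d>0}
L_l(s,\lfloor n_1/2\rfloor)\prod_{i=1}^dw_{l_i}(n_i),
\end{equation}
where the right side means $L_l(s,0)$ if $\bl$ is empty. In particular
$\Phi_{(1,\bl)}(m)=\Phi_\bl(m)/m$ by Lemma \ref{lem:transport}.

A nonempty admissible index can be written uniquely as $(\bk,e+2,\{1\}^b)$ with
$\bk$ admissible and $e,b\ge0$. Its dual is $(b+2,\{1\}^e,\bk^\dagger)$. Fix
$\bk$ and $e$, and let
$\phi(s)=\sum_{b\ge0}\Phi_{(b+2,\{1\}^e,\bk^\dagger)}(s)u^b$. Insert
\eqref{equ:transport} into \eqref{equ:prepend} with $\bl=(\{1\}^e,\bk^\dagger)$.
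As $\Phi_\bl(m)=m^{-e}\Phi_{\bk^\dagger}(m)$, we obtain
$$\phi(s)=\biggl[\frac{\Phi_{\bk^\dagger}(m)}{(m+\alpha)m^{e+1}}
+\phi(m)\Bigl(1+\frac u{m+\alpha}\Bigr)\biggr]\Bigl(1-\frac u{s-z}\Bigr).$$
The coefficient of $u^b$ in the square bracket is the coefficient of
$X_\bk X_{e+2}X_1^b$ in $\Phi(m)P(m)$. Hence this word has the same coefficient
in $\Phi(s)$ and in $\Phi(m)Q(s)$. Both constant terms are $1$.
\end{proof}

\begin{prop}\label{prop:solve}
For all $s\ge0$ we have $\Phi(s)\equiv\Fo^{-1}F(s)$.
\end{prop}

\begin{proof}
Let $\bl$ be admissible and nonempty. By \eqref{equ:bound}, the terms of
$\Phi_\bl(s)$ with $n_1=v$ contribute $O\bigl(v^{\alpha-z-2}\log^d(2v)\bigr)$
uniformly in $s\ge0$. This bound is summable since $\alpha-z<1$. Each $C(s,j)$
has a limit as $s\to+\infty$, so $\Phi(s)$ has a limit $\Phi(\infty)$ as
$s\to+\infty$ through all real values. Iterating Proposition \ref{prop:diff}
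therefore gives
\begin{equation}\label{equ:infty}
\Phi(s)\equiv\Phi(\infty)F(s)\qquad(s\ge0).
\end{equation}

To find $\Phi(\infty)$ we take $s=z+1$. Then $C(s,j)=0$ for all $j\ge1$, so only
the term $n_1=\dots=n_d=1$ of $\Phi_\bl$ survives. If $\bk$ has length $r$ then
$\bk^\dagger$ has length $|\bk|-r$, and thus
$$\Phi_{\bk^\dagger}(z+1)=\frac{(-1)^r}{(z+1)^{|\bk|-r}(z+1+\alpha)^r}.$$
This is the coefficient of $X_\bk$ in $P(z+1)^{-1}=\sum_{i\ge0}(1-P(z+1))^i$.
So \eqref{equ:infty} yields
$\Phi(\infty)\equiv P(z+1)^{-1}F(z+1)^{-1}=\Fo^{-1}$, as required.
\end{proof}

Since $C(0,j)=1$ we have $\Phi_\bl(0)=E_{z,\alpha}(\bl)$. Theorem \ref{thm:key}
is therefore the case $s=0$ of Proposition \ref{prop:solve}.

\section{Some examples in weight four}\label{sec:ex}
The tables in \cite[\S3]{Z1} give an independent check of our formulas. Put
$\mathsf A=\zeta(\bar2,1,1)$, $\mathsf B=\zeta(\bar2,2)$ and
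$\mathsf C=\zeta(\bar1,2,1)$. According to the tables,
$\zeta(4)=64\mathsf A+16\mathsf B$.

For $k=4$ and $n=1$, Theorem \ref{thm:k} reads
$$\zeta(4)=16\zeta(\bar2,1,1)+8\bigl(\zeta(\bar3,1)-\zeta(3,1)\bigr)
+8\bigl(\zeta(\bar2,2)-\zeta(\bar2,\bar2)\bigr).$$
The three terms on the right reduce to $16\mathsf A$, $-48\mathsf A-16\mathsf B$
and $96\mathsf A+32\mathsf B$, which have the correct sum.

For the self-dual index $(3,1)$, the left side of Theorem \ref{thm:dual} is
$\zeta(3,1)+t(4)=76\mathsf A+19\mathsf B$. This is indeed the sum of the terms
$i=0,1,2$ on the right:
\begin{align*}
\tfrac12\bigl(\zeta(3,\bar1)+\zeta(\bar3,\bar1)\bigr)
&=-11\mathsf A-\tfrac52\mathsf B,\\
-t(3)\zeta(\bar1)&=-21\mathsf A-7\mathsf C,\\
t(4)+\tfrac12\bigl(\zeta(\bar1,\bar3)-\zeta(\bar1,3)\bigr)
&=108\mathsf A+\tfrac{43}2\mathsf B+7\mathsf C.
\end{align*}

\section{A family of identities for $\zeta(\{k\}^n)$}\label{sec:k}
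Theorem \ref{thm:k} is the case $z=-\frac12$, $\alpha=0$ of the next result.
Note that $z$ does not appear on its left side.

\begin{thm}\label{thm:kpar}
Keep the notation of Theorem \ref{thm:k}. For $0\le\alpha<1$ and $\Re z>-1$,
\begin{equation}\label{equ:kpar}
\sum_{m_1>\dots>m_n>0}\ \prod_{i=1}^n\frac1{(m_i+\alpha)m_i^{k-1}}
=\sum_{(n_1,\dots,n_d)\in D_k}\ \prod_{i=1}^dw_{l_i}(n_i).
\end{equation}
\end{thm}

\begin{proof}
Let $T$ be a formal variable and
$$G(s)=\prod_{j\ge1}\Bigl(1+\frac T{(j+s+\alpha)(j+s)^{k-1}}\Bigr).$$
Send $X_k$ to $T$ and all other letters to $0$. Then $F(s)$ becomes $G(s)$ and
$\Fo$ becomes $G(z)$, so Theorem \ref{thm:key} gives
\begin{equation}\label{equ:ratio}
\sum_{n\ge0}E_{z,\alpha}(\{2,\{1\}^{k-2}\}^n)\,T^n=G(0)/G(z).
\end{equation}
For $v\ge1$ let $N_v$ be the square matrix indexed by $\Z/(k-1)\Z$ whose only
nonzero entries are $Tw_2(v)$ in position $(0,1)$ and $w_1(v)$ in the positions
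$(i,i+1)$ with $i\ne0$. The left side of \eqref{equ:ratio} is the $(0,0)$ entry
of
$$\cdots(I+N_4)(I-N_3)^{-1}(I+N_2)(I-N_1)^{-1},$$
where choosing the power $N_v^e$ from a factor means that exactly $e$ summation
variables equal $v$. To restrict the summation to $D_k$ we replace
$(I-N_v)^{-1}$ by $I+N_v+\dots+N_v^{k-2}$ for each odd $v=2j-1$. But
$N_v^{k-1}=Tw_2(v)w_1(v)^{k-2}I$ is scalar, whence
\begin{equation}\label{equ:scalar}
I+N_v+\dots+N_v^{k-2}
=\Bigl(1+\frac T{(j+z+\alpha)(j+z)^{k-1}}\Bigr)(I-N_v)^{-1}.
\end{equation}
So the restriction multiplies \eqref{equ:ratio} by $G(z)$. The result is $G(0)$,
which is the generating series of the left side of \eqref{equ:kpar}.
\end{proof}

Each of the two parameters already extends \eqref{equ:zhao} when $k=3$.

\begin{cor}
Below, $\sum'$ runs over integers $p_1>q_1>\dots>p_n>q_n>0$.

{\rm(1)} Let $0<a<N$ be integers. Put $\chi(p)=1$ if $N\mid p$, $\chi(p)=-1$ if
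$N\mid p-a$, and $\chi(p)=0$ otherwise. Then
$$\zeta(\{3\}^n)=N^{3n}\sideset{}{'}\sum\
\prod_{i=1}^n\frac{\chi(p_i)\,|\chi(q_i)|}{p_i^2q_i}.$$

{\rm(2)} Let $h\ge0$, and let $e_i,f_i,g_i$ run over nonnegative integers. Then
$$\sum_{\sum e_i=h}\zeta(3+e_1,\dots,3+e_n)
=2^{3n+h}\sum_{\sum(f_i+g_i)=h}\ \
\sideset{}{'}\sum_{q_i\text{ even if }g_i>0}\
\prod_{i=1}^n\frac{(-1)^{p_i}}{p_i^{2+f_i}q_i^{1+g_i}}.$$
\end{cor}

\begin{proof}
Use \eqref{equ:kpar} with $k=3$. For (1) take $\alpha=0$ and $z=a/N-1$. For (2)
take $z=-\frac12$. Both sides are then holomorphic in $|\alpha|<\frac12$, and we
compare the coefficients of $(-\alpha)^h$.
\end{proof}

\section{Three companion families}\label{sec:HS}
We now prove Theorem \ref{thm:HS}. Let $k=3$ and $\alpha=0$, so that
$G(s)=\prod_j(1+T/(j+s)^3)$. We abbreviate
$$G=G(0),\qquad G'=G'(0)=-3G\sum_{j\ge1}\frac T{j(j^3+T)},\qquad
\widetilde G=\prod_{j\ge1}\Bigl(1-\frac T{j^3}\Bigr).$$
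Put $\theta_{2j}=j$, $\theta_{2j-1}=j+z$, $h_J=\sum_{v\le2J}1/\theta_v$ and
$$M_v=I+N_v=\begin{pmatrix}1&(-1)^vT/\theta_v^2\\1/\theta_v&1\end{pmatrix},
\qquad M_v\cdots M_1=\begin{pmatrix}a_v&b_v\\c_v&d_v\end{pmatrix}.$$
Let $-\frac12\le z\le0$. The coefficients of $a_v$ and $b_v$ are partial sums of
nested series whose first exponent is $2$. So $a_v$ and $b_v$ have limits $a$
and $b$, with errors $O(v^{-1/2})$ uniformly in $z$. Since
$c_v-c_{v-1}=a_{v-1}/\theta_v$ and $d_v-d_{v-1}=b_{v-1}/\theta_v$, the limits
$$c=\lim_{J\to\infty}(c_{2J}-h_Ja_{2J}),\qquad
d=\lim_{J\to\infty}(d_{2J}-h_Jb_{2J})$$
also exist uniformly in $z$. All four limits are thus continuous in $z$. Theorem
\ref{thm:kpar} and the formula $\det M_v=1-(-1)^vT/\theta_v^3$ give
\begin{equation}\label{equ:det}
a=G,\qquad ad-bc=\widetilde G\,G(z).
\end{equation}
At $z=-\frac12$ we have $\theta_v=v/2$, and therefore
\begin{equation}\label{equ:entries}
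\begin{gathered}
b=\sum_{n\ge0}2^{3n+2}\zeta(\{\bar2,1\}^n,\bar2)T^{n+1},\qquad
c=\sum_{n\ge1}2^{3n+1}\zr(1,\{\bar2,1\}^n)T^n,\\
d=1+\sum_{n\ge1}2^{3n}\zr(\{1,\bar2\}^n)T^n.
\end{gathered}
\end{equation}
The following two propositions compute these series.

\begin{prop}\label{prop:c}
For $-\frac12\le z\le0$,
$$c=G'=-12\sum_{p,q\ge0,\ p\text{ odd}}\zeta(\{3\}^p,1,\{3\}^q)T^{p+q}.$$
\end{prop}

\begin{proof}
Suppose first that $z<0$. Divide $a_{2J}$ and $c_{2J}$ by
$\prod_{j\le J}(1+T/(j+z)^3)$. By \eqref{equ:scalar} we obtain the generating
series of the sums defining $E_{z,0}(\bl)$ and $E_{z,0}(1,\bl)$ for
$\bl=(\{2,1\}^n)$, truncated at $2J$. In the latter, the summation over the
variable attached to the leading $1$ contributes
$h_J-h_{\lfloor n_1/2\rfloor}$. Hence
$$c=-G(z)\sum_{n\ge1}T^n\sum_{n_1\succ\dots\succ n_{2n}>0}
h_{\lfloor n_1/2\rfloor}\prod_{i=1}^{2n}w_{l_i}(n_i).$$
For $0<s\le1+z$ we have $0\le C(s,j)\le1$. By \eqref{equ:tele}, the quotient
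$(1-C(s,j))/s=\sum_{i\le j}g_i(s)$ then lies between $0$ and $h_j$, and it tends
to $h_j$ as $s\to0$. By dominated convergence, $c/G(z)$ is the right derivative
at $s=0$ of $\sum_n\Phi_{\{2,1\}^n}(s)T^n$. This series equals $G(s)/G(z)$ by
Proposition \ref{prop:solve}. So $c=G'$, and by continuity this also holds at
$z=0$.

Now let $z=0$. Then
$$M_{2j}M_{2j-1}=\begin{pmatrix}1+T/j^3&0\\2/j&1-T/j^3\end{pmatrix}.$$
So $a_{2J}=\prod_{j\le J}(1+T/j^3)$ and $c_{2J}=2S_J^-$, where
$$S_J^\pm=\sum_{m\le J}\frac1m\prod_{m<j\le J}\Bigl(1\pm\frac T{j^3}\Bigr)
\prod_{j<m}\Bigl(1+\frac T{j^3}\Bigr).$$
Thus $S_J^--\frac12h_Ja_{2J}\to G'/2$. On the other hand,
$$S_J^+-\tfrac12h_Ja_{2J}=-a_{2J}\sum_{m\le J}\frac T{m(m^3+T)}
\longrightarrow G'/3 .$$
Therefore $G'=-6\lim(S_J^+-S_J^-)$. Expanding in $T$ gives the second equality.
\end{proof}

For $z\ge-\frac12$ and $s\ge0$ define
$$W(z,s)=\sum_{m\ge1}\frac{(m+s)\,\rho_{m-1}K_m(z)}{(m+s)^3+T},$$
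where
$$\rho_m=\prod_{j=1}^m\frac{(j+s)^3-T}{(j+s)^3+T},\qquad
K_m(z)=\prod_{j=1}^m\frac{j+s-1-z}{j+s+z}.$$
For $s=0$ and integer $z$, the factor $K_m(z)$ is, up to sign, the binomial
kernel used in \cite{Z3}. Each factor of $K_m(z)$ has absolute value at most
$1$, and its $s$-derivative $(1+2z)/(j+s+z)^2$ lies between $0$ and $4/j$. So
the $m$-th term of $W$ and its $s$-derivative are $O(m^{-2}\log(2m))$, uniformly
in $z$ and $s$. We may therefore differentiate termwise (from the right at
$s=0$). By dominated convergence, both $W(z,0)$ and $\partial_sW(z,0)$ have
limits as $z\to+\infty$.

\begin{prop}\label{prop:bd}
For $-\frac12\le z\le0$,
$$b=-2T\,G\,W(z,0),\qquad
d=G-2T\,\partial_s\bigl(G(s)W(z,s)\bigr)\big|_{s=0}.$$
\end{prop}

\begin{proof}
We first derive a recurrence in $z$. Let $z\ge\frac12$, $x=m+s$ and
$\tau_m=(m+s-z)\rho_mK_m(z)$. From the definition of $K_m$,
$$(z^2-s^2)K_m(z-1)=(z^2-x^2)K_m(z),\qquad \tau_{m-1}=(x+z)\rho_{m-1}K_m(z).$$
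Also $K_m(z)=O(m^{-1-2z})$, so $\tau_m\to0$. Hence
\begin{align*}
(z^3+T)W(z,s)-z(z^2-s^2)W(z-1,s)
&=\sum_{m\ge1}\frac{x(T+zx^2)}{x^3+T}\rho_{m-1}K_m(z)\\
&=\frac12\sum_{m\ge1}(\tau_{m-1}-\tau_m)=\frac{s-z}2 .
\end{align*}
Put $U(z)=-2W(z,0)$ and $V(z)=1-2T\,\partial_sW(z,0)$. Evaluate the last
identity and its $s$-derivative at $s=0$. Since $G(z-1)=(1+T/z^3)G(z)$, we get
\begin{equation}\label{equ:UV}
\frac{U(z)}{G(z)}=\frac{U(z-1)+z^{-2}}{G(z-1)},\qquad
\frac{V(z)}{G(z)}=\frac{V(z-1)}{G(z-1)}\qquad(z\ge\tfrac12).
\end{equation}
As $K_m(0)=s/(m+s)$, we have $2TW(0,s)=s\sum_m(\rho_{m-1}-\rho_m)$. It follows
that $U(0)=0$ and $V(0)=\widetilde G/G$.

A function on $[-\frac12,\infty)$ which has period $1$ and a limit at infinity
is constant. Applying this to $V(z)/G(z)$ gives
\begin{equation}\label{equ:V}
V(z)=\widetilde G\,G(z)/G^2 .
\end{equation}
Next let $f(z)=\sum_{n\ge0}E_{z,0}(\{2,1\}^n,2)T^n$. By Theorem \ref{thm:key},
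the coefficient of $T^n$ in $f(z)$ is that of $X_2X_3^n$ in $\Theta(z)$. So by
\eqref{equ:theta} and \eqref{equ:ratio}, $f$ vanishes at $0$, has a limit at
infinity and satisfies
$$f(z)=f(z-1)+z^{-2}G/G(z-1).$$
By \eqref{equ:UV} the function $G\,U(z)/G(z)$ has the same three properties.
Their difference is therefore constant and equal to $0$.

Finally let $-\frac12\le z\le0$. By \eqref{equ:scalar} we have
$b=T\,G(z)f(z)=T\,G\,U(z)$, which is the first formula. Then \eqref{equ:det},
Proposition \ref{prop:c} and \eqref{equ:V} give
$$d=\bigl(\widetilde G\,G(z)+bc\bigr)/G=G\,V(z)+T\,G'\,U(z),$$
which is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HS}]
Take $z=-\frac12$. Proposition \ref{prop:c} and \eqref{equ:entries} give
\eqref{equ:HS2}. They also give the last assertion, since
$G'=3G\sum_{j\ge1}\zeta(3j+1)(-T)^j$. Because $K_m(-\frac12)=1$,
$$G(s)W(-\tfrac12,s)=\sum_{m\ge1}\frac1{(m+s)^2}
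\prod_{j>m}\Bigl(1+\frac T{(j+s)^3}\Bigr)
\prod_{j<m}\Bigl(1-\frac T{(j+s)^3}\Bigr).$$
The value at $s=0$ is $\sum_{p,q}(-1)^q\zeta(\{3\}^p,2,\{3\}^q)T^{p+q}$. The
derivative at $s=0$ is the same series with $\zeta_1$ in place of $\zeta$. So
\eqref{equ:HS1} and \eqref{equ:HS3} follow from Proposition \ref{prop:bd} and
\eqref{equ:entries}.
\end{proof}

We end with the partial sums. Taking $z=-\frac12$ and replacing $T$ by $T/8$ in
the next statement, one recovers \cite[Conjecture 1]{BBB1}, which was proved in
\cite{Z1}.

\begin{cor}
Let $z>-1$ and $T\in\mathbb C$. Define $a_0=a_1=1$ and
$$\theta_v\theta_{v+1}^2a_{v+1}=\theta_v(\theta_{v+1}^2-\theta_v^2)a_v
+\bigl(\theta_v^3-(-1)^vT\bigr)a_{v-1}\qquad(v\ge1).$$
Then $\lim_{v\to\infty}a_v=\prod_{j\ge1}(1+T/j^3)$, whatever the value of $z$.
\end{cor}

\begin{proof}
The entries of $M_v\cdots M_1$ satisfy $\theta_v^2(a_v-a_{v-1})=(-1)^vTc_{v-1}$
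and $\theta_v(c_v-c_{v-1})=a_{v-1}$. Eliminating the $c_v$ shows that the upper
left entries form the sequence in the statement. By Theorem \ref{thm:kpar} they
converge coefficientwise to $G$. Choose $\delta>0$ with $\theta_v\ge\delta v$
for all $v$. The coefficient of $T^n$ in $a_v$ is bounded in absolute value by
$$\delta^{-3n}\zeta(\{2,1\}^n)=\delta^{-3n}\zeta(\{3\}^n)
\le\delta^{-3n}\zeta(3)^n/n!,$$
so the convergence holds for every complex $T$.
\end{proof}

\end{document}
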